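\documentclass{amsart}
\usepackage{amsthm}
\usepackage{amsmath}
\usepackage{amsfonts}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\ord}{ord}

\begin{document}
\title[Fundamental units of a family of cyclic quartic fields]{The fundamental units of the Balady--Washington quartic fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Balady and Washington found a family of cyclic quartic polynomials whose roots, together with $-1$,
generate a group of units of index 1 or 5. We give a short proof, based on a congruence for traces,
which also shows that the index is always 1.
\end{abstract}
\maketitle

This note gives a short proof of the following result.

\begin{theorem}\label{main}
Let
$$
F_s(t)= t^4 + (4s^3 - 4s^2 + 8s - 4)t^3 - (6s^2 + 6)t^2 + 4t + 1,
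$$
where $s\in\mathbb Z$ is chosen so that $3s^2-4s+4$ is a perfect square.
The splitting field $K_s$ of $F_s$ is a real cyclic extension of $\mathbb Q$ of degree 4.
When $s$ is nonzero and $s^2+2$ is squarefree, the full unit group of the ring of integers of $K_s$
is generated by $-1$ and the roots of $F_s$.
\end{theorem}

The family is due to Balady and Washington \cite{BW}. Their main theorem is Theorem~\ref{main} with the
weaker conclusion that these units generate a subgroup of index 1 or 5, and their computations suggested that 5 never occurs.
The result is quoted in that form in \cite{TU}, and we know of no other proof of it, nor of an earlier exclusion of index 5.
The argument in \cite{BW} uses expansions of the four roots with error terms, the discriminant of $K_s$,
a regulator inequality, the elimination of the indices $2,3,4,6,7,8$, and a separate check for $|s|<10^5$.

Here the Galois group and the one estimate needed for the roots both come from factoring $F_s$ over $\mathbb Q(\sqrt{s^2+2})$.
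A congruence for the trace then shows that the index is less than 4, and a sign rules out what remains.
We need neither the discriminant of $K_s$ nor any machine computation.

Several ingredients are not new. Treating the units of a real cyclic quartic field by means of a $\mathbb Z[i]$-module,
and measuring relative units by traces, goes back to Hasse \cite{Hasse} (see \cite[Section 5]{Lem} for a summary);
the unit groups of these fields were studied further by Gras \cite{Gras}.
Lemma~\ref{quadunit}, the passage to the quotient by the quadratic units, and the use of a norm to exclude index 2
follow \cite[Section 5]{BW}. Everything we use from these sources is proved below.

\section{The polynomials}\label{polys}

Write $3s^2-4s+4=v^2$. The left side equals $2s^2+(s-2)^2$, so we may take $v>0$.
It is congruent to 3 mod 4 for odd $s$, so $s$ is even. Hence
$$
d=s^2+2\equiv 2\pmod 4,
$$
and $k=\mathbb Q(\sqrt d)$ is a real quadratic field. We denote conjugation in $k$ by a prime, and put
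$$
\omega=s+\sqrt d,\qquad \epsilon=\omega^2/2=s^2+1+s\sqrt d,\qquad b=d-s+(s-1)\sqrt d .
$$
Then $\omega\omega'=-2$, and $\epsilon,\epsilon'$ are positive with product 1.

\begin{lemma}\label{factor}
We have
$$
F_s(t)=(t^2+\omega b\,t-\epsilon)(t^2+\omega' b'\,t-\epsilon').
$$
The discriminants $\Delta,\Delta'$ of the two factors are positive, and $\Delta\Delta'=16dv^2$.
\end{lemma}
\begin{proof}
Note that $bb'=(d-s)^2-(s-1)^2d=2s^2+2$ and $\omega\epsilon'=-\omega'$.
The product has constant term 1, and its coefficients of $t^3$, $t^2$, $t$ are
\begin{align*}
\omega b+\omega'b'&=2s(d-s)+2(s-1)d=4s^3-4s^2+8s-4,\\
-2bb'-(\epsilon+\epsilon')&=-6s^2-6,\\
\omega'b+\omega b'&=2s(d-s)-2(s-1)d=4.
\end{align*}
Since $\Delta=\omega^2(b^2+2)$ and $\Delta'=\omega'^2(b'^2+2)$, both are positive, and
\begin{align*}
\Delta\Delta'&=4\left((bb'-2)^2+2(b+b')^2\right)=16\left(s^4+2(d-s)^2\right)\\
&=16(3s^4-4s^3+10s^2-8s+8)=16dv^2.\qedhere
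\end{align*}
\end{proof}

\begin{lemma}\label{cyclic}
The field $K_s$ is real, contains $k$, and is cyclic of degree 4 over $\mathbb Q$.
\end{lemma}
\begin{proof}
By Lemma~\ref{factor}, $K_s$ contains $\sqrt\Delta$ and $\sqrt{\Delta'}$, and
\begin{equation}\label{product}
\sqrt\Delta\,\sqrt{\Delta'}=4v\sqrt d .
\end{equation}
Hence $K_s=k(\sqrt\Delta)$, which is real. The norm $16dv^2$ of $\Delta$ is not a square in $\mathbb Q$,
so $\Delta$ is not a square in $k$ and $[K_s:\mathbb Q]=4$.
Choose $\sigma\in\Gal(K_s/\mathbb Q)$ with $\sigma\sqrt d=-\sqrt d$. Then $\sigma\sqrt\Delta=\pm\sqrt{\Delta'}$,
and Equation~(\ref{product}) forces $\sigma\sqrt{\Delta'}=\mp\sqrt\Delta$.
Thus $\sigma^2\sqrt\Delta=-\sqrt\Delta$, and $\sigma$ has order 4.
\end{proof}

This proves the first assertion of Theorem~\ref{main}. Fix a root $\theta$ of the first factor in Lemma~\ref{factor}.
Its other root is $\sigma^2\theta$, so
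\begin{equation}\label{theta}
\theta\,\sigma^2\theta=-\epsilon,\qquad (\theta-\sigma^2\theta)^2=\Delta .
\end{equation}
The roots of $F_s$ are $\theta,\sigma\theta,\sigma^2\theta,\sigma^3\theta$. They lie outside $k$, and they are units because $F_s(0)=1$.

\section{The trace}\label{trace}

In this section, $K$ is any real cyclic quartic field whose quadratic subfield is $k=\mathbb Q(\sqrt d)$
with $d$ even and squarefree. The ring of integers of $k$ is then $\mathbb Z[\sqrt d]$.
Let $\sigma$ generate $\Gal(K/\mathbb Q)$, and let $E$ and $E_k$ be the unit groups of $K$ and $k$.
We begin with a standard calculation at the ramified primes.

\begin{lemma}\label{divis}
If $u$ is an algebraic integer in $K$, then $(u-\sigma^2u)^2\in 4\sqrt d\,\mathbb Z[\sqrt d]$.
\end{lemma}
\begin{proof}
Put $z=u-\sigma^2u$; we may assume $z\ne0$. Since $\sigma^2z=-z$, we have $z^2\in k$, and $\sigma$ changes the sign of $z\,\sigma z$.
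Therefore $z\,\sigma z=c\sqrt d$ with $c\in\mathbb Q^\times$, and $N_{k/\mathbb Q}(z^2)=c^2d$.

Let $p$ be a prime factor of $d$ and let $\mathfrak p$ be the prime of $k$ above it. As $p$ ramifies in $k$,
the valuation $\ord_{\mathfrak p}(z^2)=\ord_p(c^2d)$ is odd. On the other hand, $u+\sigma^2u\in k$, so
$(u+\sigma^2u)^2$ is zero or has even valuation. The two terms on the left of
$$
(u+\sigma^2u)^2-z^2=4u\,\sigma^2u
$$
thus have different valuations, so each has valuation at least $\ord_{\mathfrak p}(4)$. This last number is even, so
$$
\ord_{\mathfrak p}(z^2)\ge \ord_{\mathfrak p}(4)+1=\ord_{\mathfrak p}(4\sqrt d).
$$
Because $d$ is even, every prime dividing $4\sqrt d$ is one of these $\mathfrak p$.
\end{proof}

Define a homomorphism $\ell:E\to\mathbb C$ by
$$
\ell(u)=\log\left|\frac{u}{\sigma^2u}\right|+i\log\left|\frac{\sigma u}{\sigma^3u}\right| .
$$
It vanishes on $E_k$ and satisfies $\ell(\sigma u)=-i\,\ell(u)$.

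\begin{proposition}\label{lower}
Suppose that every unit of $k$ has norm $+1$. Then
$$
|\ell(u)|\ge\log(8d-7)\quad\text{for all } u\in E\setminus E_k.
$$
\end{proposition}
\begin{proof}
Let $z=u-\sigma^2u\neq 0$ and $w=u/\sigma^2u$, so that $\sigma^2w=1/w$. By Lemma~\ref{divis},
$$
\gamma=w+\frac1w-2=\frac{z^2}{u\,\sigma^2u}=4\sqrt d\,(m+n\sqrt d)
$$
for some integers $m,n$. The denominator $u\,\sigma^2u$ is a unit of $k$, hence has norm $+1$, so
$\gamma\gamma'=(z\,\sigma z)^2>0$. It follows that $\gamma+\gamma'=8dn$ is not zero. Therefore
$$
\operatorname{Tr}_{K/\mathbb Q}(w)=8dn+4\quad\text{with } n\ne0 .
$$
If $\ell(u)=x+iy$, the four terms of this trace have absolute values $e^{\pm x}$ and $e^{\pm y}$. Hence
$$
8d-4\le 2\cosh x+2\cosh y\le 2+2\cosh\sqrt{x^2+y^2}\le 3+e^{|\ell(u)|}.
$$
The middle inequality follows by comparing power series, since $x^{2j}+y^{2j}\le(x^2+y^2)^j$ for $j\ge1$.
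\end{proof}

\section{Fundamental units}\label{fundamental}

We return to $K=K_s$ and the notation of Section~\ref{polys}, and assume from now on that $s\ne0$ and that $d=s^2+2$ is squarefree.

\begin{lemma}\label{quadunit}
The group $E_k$ is generated by $-1$ and $\epsilon$. In particular, every unit of $k$ has norm $+1$.
\end{lemma}
\begin{proof}
Let $m+n\sqrt d$, with $m,n\ge1$, be the fundamental unit of $k$. The unit $\epsilon^{\pm1}=s^2+1+|s|\sqrt d$ exceeds 1,
so it equals $(m+n\sqrt d)^j$ for some $j\ge1$. For $j\ge2$, the rational part of this power is at least $m^2+dn^2>s^2+1$. So $j=1$.
\end{proof}

\begin{lemma}\label{upper}
We have $|\ell(\theta)|<2\log(8d-7)$.
\end{lemma}
\begin{proof}
Write $\ell(\theta)=x+iy$. By Equation~(\ref{theta}), $\theta$ and $\sigma^2\theta$ have opposite signs, and
$$
\Delta/\epsilon=e^x+e^{-x}+2>e^{|x|}.
$$
Applying $\sigma$ to Equation~(\ref{theta}) gives $\Delta'/\epsilon'>e^{|y|}$ in the same way. Multiplying, we get
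$$
e^{|\ell(\theta)|}\le e^{|x|+|y|}<\Delta\Delta'=16dv^2 .
$$
Now $s$ is even and nonzero, and it is not $-2$ or $-4$, since $24$ and $68$ are not squares.
Thus $|s+2|\ge4$, and $v^2=4d-(s+2)^2\le4d-16$. This gives $16dv^2\le 64d^2-256d<(8d-7)^2$.
\end{proof}

We can now finish the proof of Theorem~\ref{main}. Proposition~\ref{lower} applies by Lemma~\ref{quadunit}.
It shows that the kernel of $\ell$ is exactly $E_k$ and that $\ell(E)$ is a discrete subgroup of $\mathbb C$.
This subgroup contains $\ell(\theta)\ne0$ and is stable under multiplication by $i$. Let $\lambda$ be one of its shortest nonzero elements.
Every complex number is within $|\lambda|/\sqrt2$ of a point of $\mathbb Z[i]\lambda$, so $\ell(E)=\mathbb Z[i]\lambda$.
Write $\ell(\theta)=\alpha\lambda$ with $\alpha\in\mathbb Z[i]$. Proposition~\ref{lower} and Lemma~\ref{upper} yield
$$
0<|\alpha|<2,
$$
so $\alpha$ is an associate of $1$ or of $1-i$.

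In the second case, $\ell(\theta)=(1-i)\ell(\eta)=\ell(\eta\,\sigma\eta)$ for some $\eta\in E$, so
$\theta=\delta\,\eta\,\sigma\eta$ with $\delta\in E_k$. Since $N_{K/\mathbb Q}(\eta)$ is the norm of a unit of $k$, it equals 1, and
$$
-\epsilon=\theta\,\sigma^2\theta=\delta^2N_{K/\mathbb Q}(\eta)=\delta^2 .
$$
This is absurd, because $\epsilon>0$.

Therefore $\ell(E)=\mathbb Z[i]\,\ell(\theta)=\mathbb Z\,\ell(\theta)+\mathbb Z\,\ell(\sigma\theta)$, which means that
$E$ is generated by $\theta$, $\sigma\theta$ and $E_k$. Finally, $E_k$ is generated by $-1$ and $\epsilon=-\theta\,\sigma^2\theta$.
So $E$ is generated by $-1$, $\theta$, $\sigma\theta$, $\sigma^2\theta$, and Theorem~\ref{main} is proved.
\medskip

\noindent
{\bf Remark.} The index of the group generated by $-1$ and the roots is $|\alpha|^2$, so the two proofs are easy to compare.
For a unit $u\notin k$ with $\ell(u)=x+iy$, the discriminant argument of \cite{BW} bounds the norm of $\gamma$ from below. This gives
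$|x|+|y|\ge\log d$, and hence $|\ell(u)|\ge(\log d)/\sqrt2$. Bounding the trace of $\gamma$ instead removes the factor $\sqrt2$.
As the bound in Lemma~\ref{upper} is about $2\log d$, this is what lowers the bound on the index from about 8 to below 4.

\end{document}
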